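\documentclass[onecolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Absence of Roton Instabilities in Laughlin Liquids of Rotating Dipolar Fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Laughlin liquids of rotating dipolar fermions with zero thickness have been reported to acquire a negative roton energy in the single-mode approximation for $\nu\le1/7$. We prove that they do not. For every filling $\nu=1/m$ with odd $m\ge3$ and every particle number, the oscillator strength is strictly positive for $0<(k\ell)^2\le\max(m,5)$. This interval contains the roton region, and the result holds for all repulsions $r^{-s}$ with $2\le s<4$. For dipoles at all sufficiently small fillings, we prove positivity at every nonzero wave vector in the thermodynamic limit. We trace the reported instability to negative pair probabilities in a truncated correlation function.
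\end{abstract}

\maketitle

Polarized dipoles confined to a plane repel each other as $D/r^3$. Unlike a contact force, this interaction acts between identical fermions, so dipolar gases \cite{Cr} are candidates for strongly correlated fermionic phases.

Rapid rotation confines such a gas to the lowest Landau level (LLL), where the interaction alone selects the state. At filling factor $\nu=1/m$ the competitors are the Laughlin liquid \cite{Laughlin,BOL} and the Wigner crystal (WC). Baranov, Fehrmann and Lewenstein \cite{BFL} compared trial energies and found the liquid lower for $\nu\ge1/7$.

An energy comparison does not decide whether the liquid is locally stable. The usual test is the roton energy in the single-mode approximation (SMA) of Girvin, MacDonald and Platzman \cite{GMP}. Cheng \cite{Cheng} applied it to dipoles at $\nu=1/3$ and $1/5$. Jheng, Jiang and Cheng \cite{JJC} went to lower fillings and reported negative minima at $k\ell=1.833$ for $\nu=1/7$ and at $k\ell=1.583$ for $\nu=1/9$, where $\ell$ is the magnetic length. These calculations, like more recent ones for electrons \cite{Fulsebakke,Kundu}, start from an approximate pair correlation function. The recent rigorous gap bounds \cite{gap} concern parent Hamiltonians and do not apply to dipoles. To our knowledge, the sign of the dipolar SMA energy has not been determined for the exact Laughlin state.

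In this letter we determine that sign without approximating the state. We resolve the oscillator strength into channels of relative angular momentum $l$, and prove that each channel $l\ge3$ contributes positively for $(k\ell)^2\le\max(l,5)$. This excludes a negative roton at every Laughlin filling (Theorem 1). At larger $k$ individual channels can be negative. There we use two exact constraints on the Laughlin state to show that the sum stays positive at all $k$ once $\nu$ is small enough (Theorem 2).

We set $\ell=D=1$. In terms of the guiding centers $\mathbf R_i$, let $\rho_{\mathbf k}=\sum_ie^{i\mathbf k\cdot\mathbf R_i}$, which is $e^{k^2/4}$ times the projected density. The relative coordinate $\mathbf R=\mathbf R_1-\mathbf R_2$ of a pair is an oscillator with ladder operators $b,b^\dagger$, and $\hat l=b^\dagger b$ is the relative angular momentum. The operator $e^{i\mathbf q\cdot\mathbf R}$ is a displacement $\mathcal D(\alpha)=e^{\alpha b^\dagger-\alpha^*b}$ with $|\alpha|=q$. Its diagonal elements are $u_l(q^2)$, where $u_l(t)=e^{-t/2}L_l(t)$. With $n=l+\frac12$,
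\begin{equation}
tu_l''+u_l'+(n-t/4)u_l=0,\qquad |u_l|\le1,\qquad 1-u_l\le nt,\qquad |u_l|\le Ct^{-1/3}.
\label{u}
\end{equation}
The first two bounds follow from $u_l(t)=\langle l|\cos[\sqrt t\,(b+b^\dagger)]|l\rangle$. The last is uniform in $l$. It follows from the estimates of Ref.~\cite{AW}, by which $|u_l(t)|$ is at most a constant times $(nt)^{-1/4}$, $n^{-1/3}$ and $e^{-ct}$ for $t\le2n$, $2n\le t\le6n$ and $t\ge6n$, respectively. Throughout, $C$ and $c$ denote positive absolute constants.

The Hamiltonian $H$ assigns the energy $V_l$ to a pair with $\hat l=l$ \cite{Haldane}, and only odd $l$ occur. For the repulsion $r^{-s}$ one has $V_l=2^{-s}\Gamma(l+1-s/2)/l!$. Let $A_l\ge0$ be the mean number of pairs with $\hat l=l$, divided by the particle number $N$. The energy per particle is $E=\sum_lA_lV_l$. The Laughlin state
\[
\Psi=\prod_{i<j}(z_i-z_j)^m\,e^{-\sum_i|z_i|^2/4}
\]
has $A_l=0$ for $l<m$.

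As in Refs.~\cite{GMP,JJC}, the SMA energy is $\Delta(k)=f(k)/s(k)$, with
\[
f(k)=\frac1{2N}\langle[\rho_{-\mathbf k},[H,\rho_{\mathbf k}]]\rangle,\qquad s(k)=\frac1N\langle\rho_{-\mathbf k}\rho_{\mathbf k}\rangle .
\]
Since $s$ is a squared norm, $f$ decides the sign of $\Delta$.

The double commutator is a sum over pairs. For one pair, $\rho_{\mathbf k}$ is $2\cos(\mathbf k\cdot\mathbf R/2)$ times a center-of-mass phase, which drops out. The cosine connects only states of equal parity. In a state of definite total angular momentum, the density matrix of the relative motion is diagonal in $l$. Hence, exactly at finite $N$,
\begin{equation}
f(k)=4\sum_lA_lF_l,\qquad F_l=\sum_{j\ \rm odd}P_{lj}(V_j-V_l),\qquad P_{lj}=|\langle j|\mathcal D(\sqrt x)|l\rangle|^2,\qquad x=\frac{k^2}4 .
\label{f}
\end{equation}
Normal ordering gives $\sum_jP_{lj}\lambda^j=\lambda^le^{-(1-\lambda)x}L_l(-(1-\lambda)^2x/\lambda)$. Call this sum $T_l(\lambda)$ and take its odd part. For odd $l$ and $\lambda=e^\theta$,
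\begin{equation}
\sum_{j\ \rm odd}P_{lj}\lambda^j=\frac{T_l+X_l}2,\qquad
\begin{aligned}
T_l&=\lambda^le^{x\sinh\theta}\,u_l\big(2x(1-\cosh\theta)\big),\\
X_l&=\lambda^le^{-x\sinh\theta}\,u_l\big(2x(1+\cosh\theta)\big).
\end{aligned}
\label{gen}
\end{equation}

\medskip
\noindent\textbf{Theorem 1.} \emph{Suppose that $\kappa_l=\frac12l(l+2)(V_l-V_{l+2})$ is positive and nonincreasing on the odd integers. This includes $r^{-s}$ for $2\le s<4$. Let $m\ge3$ be odd and $N\ge2$. Every fermionic LLL state of definite angular momentum with $A_l=0$ for $l<m$, in particular the Laughlin state, satisfies}
\[
f(k)>0\qquad\text{for}\quad 0<k^2\le\max(m,5).
\]

The hypothesis says that $V_l$ is an increasing convex function of $1/l$, so that $V_j-V_l\ge\kappa_l(1/j-1/l)$ for all odd $j$. For $r^{-s}$, the slope between the consecutive integers $l$ and $l+1$ is $l(l+1)(V_l-V_{l+1})=slV_l/2$. Successive slopes have the ratio $(l+1-s/2)/l$, which is at most 1 for $s\ge2$. By Eq.~(\ref{f}), Theorem 1 is therefore a consequence of the following inequality.

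\medskip
\noindent\textbf{Lemma 1.} \emph{For odd $l\ge3$ and $0<k^2\le\max(l,5)$,}
\[
\Phi_l\equiv\sum_{j\ \rm odd}P_{lj}\Big(\frac1j-\frac1l\Big)>0 .
\]

\noindent\emph{Proof.} Write $u=u_l(k^2)$, $u'=u_l'(k^2)$, $a=1-u$ and $\delta=j-l$. Expand Eq.~(\ref{gen}) to third order in $\theta$, using $u_l'(0)=-n$. For any cubic polynomial $p$ this gives
\begin{equation}
2\sum_{j\ \rm odd}P_{lj}\,p(j)=p(l+x)+nx\,p''(l+x)+u\,p(l-x)+xu'p''(l-x)+\frac{xa}6p''' .
\label{cubic}
\end{equation}
The moments $\mu_r=\sum_{j\ \rm odd}P_{lj}\delta^r$ are thus
\[
2\mu_1=xa,\qquad 2\mu_2=x\,[x(1+u)+2(n+u')],\qquad 2\mu_3=x\,[(x^2+1)a+6x(n-u')].
\]

(i) \emph{The channel $l=3$.} For odd $j\ge3$ we have $1/j-1/3\ge-\delta/15$. At $j=1$ the left side exceeds the right side by $8/15$. Hence $15\Phi_3\ge8P_{31}-\mu_1$, where $P_{31}=e^{-x}x^2(3-x)^2/6$. It suffices to show that
\[
\tfrac83\,x(3-x)^2e^{-x}>a\qquad(0<x\le5/4).
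\]
For $x\le0.1$ the left side exceeds $20x$, while $a\le14x$. On $[0.1,1.25]$ the left side is log-concave and exceeds 2 at both ends, while $a\le2$.

(ii) \emph{The channels $l\ge5$ with $\tau\equiv nk^2\le2$.} Put $\epsilon=1/(4n^2)<0.01$. The differential equation gives $u=\sum_i(-1)^iw_i\tau^i$, with $w_0=w_1=1$ and $(i+1)^2w_{i+1}=w_i+\epsilon w_{i-1}$. Thus
\[
w_2=\frac{1+\epsilon}4,\quad w_3=\frac{1+5\epsilon}{36},\quad w_4=\frac{1+14\epsilon+9\epsilon^2}{576},\quad w_5=\frac{1+30\epsilon+89\epsilon^2}{14400}.
\]
The recursion implies $w_{i+1}/w_i\le(i+1)^{-2}+\epsilon$. For $\tau\le2$, the series for $u$ and for $u_\tau=u'/n$ therefore alternate with terms that decrease from the second term on. In particular,
\begin{equation}
0<\tau-w_2\tau^2\le a\le\tau-w_2\tau^2+w_3\tau^3,\qquad 1+u_\tau\ge2w_2\tau-3w_3\tau^2 .
\label{series}
\end{equation}

Since $\delta$ is even, the weights $\omega_j=P_{lj}\delta(\delta+2)$ are nonnegative. The identity $l(l-2)(1/j-1/l)=-\delta+\delta(\delta+2)/j$ and the Cauchy--Schwarz inequality give
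\[
l(l-2)\Phi_l\ge\frac{(\sum\omega_j)^2}{\sum j\omega_j}-\mu_1=\frac x2\Big[\frac{B^2}{(l+2)B+Z}-a\Big],
\]
where the sums run over odd $j$ and
\[
B=(l+2)a+Y,\qquad Y=x(1+u)+n\,[2(1+u_\tau)-a]+\frac a2,\qquad Z=(x^2-3)a+\frac{3\tau}2(1-u_\tau).
\]
So $\Phi_l>0$ if $BY>aZ$. By Eq.~(\ref{series}),
\[
2(1+u_\tau)-a\ge\epsilon\tau+\frac{\tau^2}{36}\,[3-21\epsilon-(1+5\epsilon)\tau]>0,\qquad Z\le x^2a+\frac{1+5\epsilon}8\,\tau^3 .
\]
The first inequality gives $Y\ge a/2$. Since $a\ge0.49\tau$ and $x\le1/11$, the second gives $Z<2a$. Therefore $BY\ge7a^2/2>aZ$.

(iii) \emph{The channels $l\ge5$ with $2/n\le k^2\le l$.} We use Sonin's function \cite{Szego},
\[
Q(t)=u_l^2+\frac{t\,u_l'^2}{n-t/4},\qquad Q'(t)=-\frac{(n-t/2)\,u_l'^2}{(n-t/4)^2},
\]
which decreases for $t<2n$. At $\tau=2$, the partial sums through $w_4$ and $w_5$ give
\[
-\frac7{36}-\frac1{450}\le u<0,\qquad -\frac{51+10\epsilon}{180}\le u_\tau<0 .
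\]
Thus $Q(2/n)\le0.197^2+2(0.284)^2/0.98<0.21$. Throughout the present range, therefore,
\begin{equation}
u^2+\frac{4x}{n-x}\,u'^2<0.21 .
\label{Q}
\end{equation}

For any real $v$ we have $1/j\ge2v-jv^2$. Choose $v=(2l+2x-j)/\Lambda$ with $\Lambda=l^2+x^2-x$. The right side is then a cubic in $j$, and Eq.~(\ref{cubic}) yields, for every $x>0$,
\begin{equation}
\Phi_l\ge\frac{x}{2l\Lambda^2}\,(c_0+c_1u+c_2u'),
\label{c}
\end{equation}
where
\[
c_0=(l+1-x)\Lambda-l,\qquad c_1=l(l+3x)^2+l-x(3l+1-x)^2,\qquad c_2=2l(l+7x).
\]
Put $\eta=1/l\le1/5$ and $\xi=x/l$, so that $\eta^2/(2+\eta)\le\xi\le1/4$. Then
\begin{align*}
c_0/l^3&=1-\xi+\xi^2-\xi^3+\eta(1-\xi+2\xi^2)-\eta^2(1+\xi)\ \ge\ 1-\xi+5\eta/8,\\
c_1/l^3&=1-3\xi+15\xi^2-\xi^3-2\eta\xi(3-\xi)+\eta^2(1-\xi)\ \in\ [0,\,1+\eta^2+3\xi/4].
\end{align*}
By Eq.~(\ref{Q}) and Cauchy--Schwarz, $(c_1u+c_2u')^2\le0.21\,l^6U$, where
\[
U=(1+\eta^2+3\xi/4)^2+(1+\eta/2)\,\eta^2\,(\xi^{-1}+14+49\xi).
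\]
Since $c_0>0$ and $c_0^2/l^6\ge1-2\xi+5\eta/4$, it remains to prove
\[
1-2\xi+5\eta/4>0.21\,U .
\]
The function $U$ is convex in $\xi$, so the two endpoints suffice. At the lower endpoint, $\xi\le0.02$ and $U\le4.2$, and indeed $0.96>0.882$. At $\xi=1/4$ we have $U\le1.51+33.3\eta^2$, so $0.21U\le0.32+1.4\eta<0.5+1.25\eta$. $\square$

\medskip
The primitive reciprocal vector of the WC obeys $G^2=4\pi/(\sqrt3\,m)$, which is below 2.5 for all $m\ge3$. It lies inside the interval of Theorem 1, and so do both wave vectors at which Ref.~\cite{JJC} found negative minima: $1.833^2<7$ and $1.583^2<9$.

The origin of those minima can be located. Reference~\cite{JJC} uses Girvin's expansion \cite{Girvin},
\[
g(r)=1-e^{-r^2/2}+2\sum_{l\ \rm odd}\frac{C_l}{l!}\Big(\frac{r^2}4\Big)^le^{-r^2/4},
\]
written here in the normalization in which $C_1=-1$ removes the $l=1$ component. It keeps three free coefficients and fixes them by sum rules. This expansion means that $A_l=2\nu(1+C_l)$, so every state obeys $C_l\ge-1$. Table I shows that the truncation violates this condition at exactly the two fillings where the instability was reported. By Lemma 1, the negative entries are the only possible source of a negative $f$ at those wave vectors.

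\begin{table}[h]
\caption{The pair amplitudes $A_l/2\nu=1+C_l$ implied by the coefficients in Table I of Ref.~\cite{JJC}. Negative values cannot occur in any state.}
\begin{tabular}{cccccccc}
\hline
 & $l=1$ & 3 & 5 & 7 & 9 & 11 & 13\\
\hline
$\nu=1/3$ & 0 & 49/32 & 17/16 & 29/32 & 1 & 1 & 1\\
$\nu=1/5$ & 0 & 0 & 23/16 & 19/8 & 3/16 & 1 & 1\\
$\nu=1/7$ & 0 & 0 & 0 & 7/32 & 95/16 & $-53/32$ & 1\\
$\nu=1/9$ & 0 & 0 & 0 & 0 & $-21/8$ & 51/4 & $-41/8$\\
\hline
\end{tabular}
\end{table}

We now turn to arbitrary wave vectors. From here on the state is the Laughlin state and, unless stated otherwise, $V_l=\Gamma(l-\frac12)/(8\,l!)$ is dipolar. Let $f_\infty(k)=\liminf_{N\to\infty}f(k)$.

\medskip
\noindent\textbf{Theorem 2.} \emph{(a) There is an $m_0$ such that, for every odd $m\ge m_0$, $f_\infty(k)>0$ for all $k>0$.}

\emph{(b) For every odd $m\ge3$, $f_\infty(k)>0$ for $0<k^2\le\max(m,5)$ and for all sufficiently large $k$.}

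\medskip
The proof uses two properties of the state. The first is the squeezing property of the Laughlin polynomial \cite{BH}, which we apply around a tagged particle. It gives a density bound in the spirit of Ref.~\cite{LRY}. The second is $s(q)\ge0$, one of the constraints of the quantum Hall bootstrap \cite{boot}. We combine it with the minimum of $J_0$, a device borrowed from the theory of distance-avoiding sets \cite{OV}.

Introduce the radial measure $d\sigma=s(q)\,d^2q/\pi$, where $s(q)=1+2\sum_lA_lu_l(q^2)$. Three linked parameters will be convenient:
\[
\beta>0,\qquad \gamma=\frac m{2\beta},\qquad \lambda=\frac{m-\beta}{m+\beta},\qquad\text{so that}\quad\frac1{1-\lambda}=\gamma+\frac12 .
\]
Put $\mathcal A(\beta)=2\sum_lA_l\lambda^l$. The Laplace transform of $L_l$ gives
\begin{equation}
\int e^{-\gamma q^2}d\sigma=\frac1\gamma+(1-\lambda)\,\mathcal A(\beta).
\label{Lap}
\end{equation}

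\noindent\textbf{Lemma 2.} \emph{For every $N$ and $0<\beta<m$,}
\begin{equation}
2E\le1.14\,\nu^{3/2},\qquad \mathcal A(\beta)\le\frac{1+\nu\beta}{e^\beta-1}.
\label{upper}
\end{equation}
\emph{Every sequence $N\to\infty$ has a subsequence along which each $A_l$ converges and $\sigma$ converges vaguely. The limit is $\sigma=2\nu\delta_0+\sigma'$, where $\delta_0$ is the unit mass at $\mathbf q=0$, $\sigma'\ge0$, and}
\begin{equation}
\int e^{-\gamma q^2}d\sigma'\le2\nu\Big[\frac\beta{1-e^{-\beta}}-1\Big]\quad(\gamma>\tfrac12),\qquad\int e^{-\gamma q^2}d\sigma'\le\frac1\gamma\quad(\gamma>0).
\label{sig}
\end{equation}

\noindent\emph{Proof.} Fix $z_1$ and put $y_j=z_j-z_1$ for $j\ge2$. The conditional probability density is proportional to $|\psi(y)|^2e^{-\sum|y_j|^2/2}$, with
\[
\psi=e^{-z_1^*\sum_jy_j/2}\prod_jy_j^m\prod_{i<j}(y_i-y_j)^m .
\]
In every monomial of $\psi$, any $i$ of the exponents sum to at least $mi+mi(i-1)/2=m(1+\dots+i)$.

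Let $v(r)\ge0$ be a radial function whose average $v_p$ in the orbital $y^p$ is convex and decreasing in $p\ge1$. The weak majorization inequality \cite{MO} gives $\sum_jv_{p_j}\le\sum_{i\ge1}v_{mi}$ for the exponents $p_j$ of each monomial. Distinct monomials are orthogonal under radial weights, so
\begin{equation}
\Big\langle\sum_{j\ge2}v(|z_j-z_1|)\Big\rangle\le\sum_{i\ge1}v_{mi}.
\label{maj}
\end{equation}

For $v=r^{-3}$ the left side is $2E$. Here $v_p=2^{-3/2}\Gamma(p-\frac12)/p!\le2^{-3/2}/(p\sqrt{p-1})$, so the right side is at most $2^{-3/2}\sqrt{3/2}\,\zeta(3/2)\,\nu^{3/2}<1.14\,\nu^{3/2}$.

Next take $v=\omega^{-1}\exp[-(\omega^{-1}-1)r^2/2]$ with $\omega=1-\nu\beta$. Then $v_p=\omega^p$, and the pseudopotentials of $v$ are $\lambda^l/(1+\nu\beta)$. Since $\omega^m\le e^{-\beta}$, Eq.~(\ref{maj}) gives the bound on $\mathcal A$.

By Eq.~(\ref{Lap}), $\int e^{-\gamma q^2}d\sigma\le2\nu\beta/(1-e^{-\beta})$ for $\gamma>\frac12$. For $\gamma\le\frac12$ we have $\lambda\le0$, hence $\mathcal A\le0$ because all $l$ are odd, and the integral is at most $1/\gamma$. These uniform bounds give the convergent subsequences.

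It remains to find the atom at the origin. Only orbitals up to $m(N-1)$ are occupied. After rescaling lengths by $\sqrt{2mN}$, any limit point $\mu$ of the normalized density is therefore a probability measure on the unit disk. Also $s(q)\ge|\langle\rho_{\mathbf q}\rangle|^2/N$, and $|\langle\rho_{\mathbf q}\rangle|$ is at least the modulus of the Fourier transform of the density. By Fatou's lemma, Plancherel's theorem and Cauchy--Schwarz, every closed disk about $\mathbf q=0$ has limiting $\sigma$-mass at least
\[
\frac1{2\pi m}\int|\hat\mu(\mathbf p)|^2d^2p\ge\frac1{2\pi m}\,\frac{(2\pi)^2}\pi=2\nu .
\]
Subtracting $2\nu\delta_0$ and using $\beta/(1-e^{-\beta})\le1+\beta$ proves Eq.~(\ref{sig}). $\square$

\medskip
\noindent\emph{Proof of Theorem 2.} Fix $k$ and choose a subsequence as in Lemma 2 along which $f(k)\to f_\infty(k)$. Below, $A_l$, $E$ and $\sigma$ denote the limits. All estimates are uniform in this choice.

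Equation~(\ref{upper}) implies $\sum_{l\le L}A_l\le CL$ uniformly in $N$, so the energy sum converges uniformly. Fatou's lemma and Eqs.~(\ref{f}) and (\ref{gen}) then give
\begin{equation}
f_\infty\ge4\sum_lA_lF_l=\mathcal G-\mathcal L,\qquad\mathcal G=4\sum_lA_l\sum_{j\ \rm odd}P_{lj}V_j,\qquad\mathcal L=2\sum_lA_lV_l\,[1+u_l(k^2)].
\label{GL}
\end{equation}
By Eqs.~(\ref{u}) and (\ref{upper}),
\begin{equation}
\mathcal L\le2E\,(1+Ck^{-2/3}),\qquad\mathcal L\le2.28\,\nu^{3/2}.
\label{loss}
\end{equation}
Equation~(\ref{Lap}) with $\beta<1$ shows that the $A_l$ do not all vanish. Lemma 1 therefore gives $f_\infty>0$ for $0<k^2\le\max(m,5)$.

To bound $\mathcal G$, consider operators $W=\int\hat w(\mathbf q)\,e^{i\mathbf q\cdot\mathbf R}\,d^2q/\pi$. Conjugation by $\mathcal D=\mathcal D(\sqrt x)$ multiplies $\hat w$ by $e^{i\mathbf q\cdot\mathbf k'}$, where $|\mathbf k'|=k$. Hence
\begin{equation}
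2\sum_lA_l\langle l|\mathcal D^\dagger W\mathcal D|l\rangle=2\nu\,\hat w(0)+\int\hat w\,e^{i\mathbf q\cdot\mathbf k'}\Big(d\sigma'-\frac{d^2q}\pi\Big).
\label{transfer}
\end{equation}
We use two choices, both with $0\le\lambda<1$. Their diagonal elements decay exponentially in $l$ and their symbols are Gaussian in $q$, so Lemma 2 justifies the limit $N\to\infty$.

The first choice is $W=\lambda^{\hat l}$, with $\hat w=(\gamma+\frac12)e^{-\gamma q^2}$. The angular integral produces $J_0(kq)$. From $J_0\ge-0.403$ and Eq.~(\ref{sig}),
\begin{equation}
2\sum_lA_lT_l\ge(1+\nu\beta)\Big[\frac{1.403}\beta-0.403-\frac{0.403}{e^\beta-1}-e^{-\beta k^2/2m}\Big].
\label{T}
\end{equation}

The second choice is $W=\hat y\lambda^{\hat l}\hat y$, with $\hat y=b+b^\dagger$. For $\alpha=q_1+iq_2$ one has $\hat y\mathcal D(\alpha)\hat y=-(\partial_{q_2}^2+q_1^2)\mathcal D(\alpha)$, so
\[
\hat w=(\gamma+\tfrac12)\,(2\gamma-4\gamma^2q_2^2-q_1^2)\,e^{-\gamma q^2}.
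\]
The angular integral now produces $J_0$ and $J_2$, both bounded by $C(kq)^{-1/2}$. Write $q^{-1/2}=\Gamma(\frac14)^{-1}\int_0^\infty t^{-3/4}e^{-tq^2}dt$. Equation~(\ref{sig}) then gives
\[
\int q^{-1/2}e^{-\gamma q^2/2}\,(d\sigma'+d^2q/\pi)\le C\gamma^{-3/4}.
\]
Let $d_j=\langle j|\mathcal D|l\rangle$, which is real, and let $y_j=\langle j|\hat y\mathcal D|l\rangle=\sqrt{j+1}\,d_{j+1}+\sqrt j\,d_{j-1}$. We obtain, uniformly for $\gamma\ge\frac12$,
\begin{equation}
\sum_lA_l\sum_j\lambda^jy_j^2=\gamma(2\gamma+1)\big[\nu+O(k^{-1/2}\gamma^{-3/4})\big].
\label{y}
\end{equation}

At $\gamma=\frac12$, Eq.~(\ref{y}) reads $\sum_lA_lP_{l1}=\nu+O(k^{-1/2})$. Since $4V_1=\sqrt\pi/2$, this gives $\mathcal G\ge0.88\,\nu-Ck^{-1/2}$. On the other hand $2E\le0.66\,\nu$ for $m\ge3$. With Eq.~(\ref{loss}), this completes the proof of (b).

For (a) we treat three ranges of $k$.

(i) \emph{$k^2\ge Km$, with $K$ a large constant.} The difficulty is that only odd $j$ enter $\mathcal G$. Since $\mathcal D\hat l\mathcal D^\dagger=\hat l+x-\sqrt x\,\hat y$, we have $\sqrt x\,y_j=(j+x-l)\,d_j$. For even $j$,
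\[
y_j^2\le2(j+1)\,d_{j+1}^2+2j\,d_{j-1}^2 .
\]
For odd $j$, the recursion gives the identity
\[
y_j^2=d_j\big(\sqrt{j+1}\,y_{j+1}+\sqrt j\,y_{j-1}\big)-x^{-1/2}d_j\big(\sqrt{j+1}\,d_{j+1}-\sqrt j\,d_{j-1}\big).
\]
Multiply by $\lambda^j$ with $\lambda\ge\frac12$ and sum. In the first term apply Cauchy--Schwarz and the bound for even $j$. The result is
\begin{equation}
\sum_j\lambda^jy_j^2\le C\sum_{j\ \rm odd}(j+1)\lambda^jP_{lj}+Cx^{-1/2}\sum_j\sqrt{j+1}\,\lambda^jP_{lj}.
\label{parity}
\end{equation}

Take $\gamma=m/M$, with a constant $M\ge1$ and $m\ge2M$. The last sum in Eq.~(\ref{parity}) is at most $C\gamma^{1/2}T_l(\sqrt\lambda)$. Equations~(\ref{sig}) and (\ref{transfer}) give $\sum_lA_lT_l(\sqrt\lambda)\le C(\gamma\nu+1)\le C$. After summation against $A_l$, the last term of Eq.~(\ref{parity}) is thus at most $C(\gamma/x)^{1/2}\le C$.

The relative error in Eq.~(\ref{y}) is at most $CM^{3/4}K^{-1/4}$. For $K$ large compared with $M^3$, the left side of Eq.~(\ref{y}) therefore exceeds $\gamma^2\nu=m/M^2$. For large $m$ it follows that
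\[
\sum_lA_l\sum_{j\ \rm odd}(j+1)\lambda^jP_{lj}\ge c\,\gamma^2\nu .
\]
Finally, $V_j\ge c\,(j+1)^{-3/2}\ge c\,\gamma^{-5/2}(j+1)\lambda^j$, and so
\[
\mathcal G\ge c\,\gamma^{-1/2}\nu=c\,M^{1/2}\nu^{3/2}.
\]
Choose $M$ so that $cM^{1/2}>2.28$, and then fix $K$. By Eq.~(\ref{loss}), $f_\infty>0$ in this range for all large $m$.

(ii) \emph{$3.6\,m\le k^2\le Km$.} Euler's beta integral gives
\[
V_l=\int_0^m\lambda^l\,h(\beta)\,d\beta,\qquad h(\beta)=\frac{m\,\beta^{1/2}}{\sqrt{2\pi}\,(m-\beta)^{3/2}(m+\beta)} .
\]
In $\mathcal G=\int h\cdot2\sum_lA_l(T_l+X_l)\,d\beta$ the integrand is nonnegative, so we may keep only $\beta\le3.5$. There $x|\sinh\theta|=2xm\beta/(m^2-\beta^2)$ is bounded by a constant depending on $K$. Equations~(\ref{u}) and (\ref{gen}) then give $2\sum_lA_l|X_l|\le O(m^{-1/3})\,\mathcal A(\beta)$. With Eqs.~(\ref{upper}) and (\ref{T}), we find, uniformly in $k$ as $m\to\infty$,
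\begin{align*}
\sqrt{2\pi m^3}\;\mathcal G&\ge\int_0^{3.5}\beta^{1/2}\Big[\frac{1.403}\beta-0.403-\frac{0.403}{e^\beta-1}-e^{-1.8\beta}\Big]d\beta-o(1)\\
&\ge2.806\,(3.5)^{1/2}-\tfrac23(0.403)(3.5)^{3/2}-\Gamma(\tfrac32)\big[0.403\,\zeta(\tfrac32)+1.8^{-3/2}\big]-o(1)\\
&\ge2.19-o(1).
\end{align*}

To bound $2E=\int h\mathcal A\,d\beta$, use Eq.~(\ref{upper}) for $\beta\le\ln2$. For larger $\beta$, the vanishing of $A_l$ below $l=m$ gives $\mathcal A(\beta)\le[\lambda(\beta)/\lambda(\ln2)]^m\mathcal A(\ln2)$. Since $\sqrt{2\pi m^3}\,h\lambda^m\le\beta^{1/2}e^{-\beta}$, dominated convergence and Eq.~(\ref{loss}) yield
\[
\sqrt{2\pi m^3}\;\mathcal L\le\int_0^{\ln2}\frac{\beta^{1/2}\,d\beta}{e^\beta-1}+4\int_{\ln2}^\infty\beta^{1/2}e^{-2\beta}d\beta+o(1).
\]
The first integral is below $1.487$, because $(e^\beta-1)^{-1}\le\beta^{-1}-\frac12+\frac\beta{12}$. By Jensen's inequality, the second term is at most $\frac12(\ln2+\frac12)^{1/2}<0.547$. Their sum is below $2.04$, so $\mathcal G>\mathcal L$ for large $m$.

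(iii) \emph{$m\le k^2\le3.6\,m$.} We return to Eq.~(\ref{c}). For every $l\ge m\ge5$ we have $1\le x\le0.9\,l$, and hence $c_0\ge0.1\,l^3-l$, $|c_1|\le Cl^3$ and $c_2\le Cl^2$. Equation~(\ref{u}) gives $|u|\le Cm^{-1/3}$, and its integrated form gives
\[
|u'|=k^{-2}\Big|\int_0^{k^2}(n-t/4)\,u_l\,dt\Big|\le Cl\,m^{-1/3}.
\]
For large $m$, every $\Phi_l$ with $l\ge m$ is therefore positive, and so is $f_\infty$. Together with the range $k^2\le m$, this proves (a). $\square$

\medskip
Equation~(\ref{f}) also bounds the long-wavelength gap, which Haldane has related to a shear modulus \cite{shear}. As $k\to0$, only $j=l\pm2$ contribute at leading order, and $F_l/k^4\to\phi_l/64$ with
\[
\phi_l=(l+1)(l+2)(V_{l+2}-V_l)+l(l-1)(V_{l-2}-V_l).
\]
For dipoles and $l\ge3$,
\[
\frac{\phi_l}{V_l}=3+\frac{27l/2-315/16}{(l-3/2)(l-5/2)}>3 .
\]
All channels are positive, so Fatou's lemma gives $\liminf_{k\to0}f/k^4\ge3E/16$, at finite $N$ and for each limiting set of $A_l$. If one adopts the plasma sum rule $s\simeq(m-1)k^4/8$, as Refs.~\cite{GMP,JJC} do, this becomes $\Delta(0)\ge3E/[2(m-1)]$.

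The same expansion shows that the condition $s\ge2$ in Theorem 1 is sharp. For $r^{-s}$, $\phi_l/V_l\to s(s-2)$ as $l\to\infty$. When $0<s<2$, the two-particle Laughlin state with large $m$ therefore has $f<0$ at small $k$.

These results concern a specific kind of stability. Apply the unitary $\exp[-i\varepsilon(e^{i\varphi}\rho_{\mathbf k}+e^{-i\varphi}\rho_{-\mathbf k})]$ to the liquid and average over $\varphi$. The energy changes by $2N\varepsilon^2f(k)$ at leading order, so $f>0$ means that a weak density wave costs energy. It does not give a lower bound on the true spectral gap. Nor does it exclude a WC of lower energy, or an instability in a different channel, such as the composite-fermion exciton \cite{KJ}. We have not computed $m_0$. For the finitely many $m<m_0$, Theorem 2 leaves a bounded window of wave vectors above $k^2=\max(m,5)$ undecided.

In conclusion, the SMA roton energy of the dipolar Laughlin liquid does not become negative at $\nu=1/7$, at $\nu=1/9$, or at any other Laughlin filling. At sufficiently small filling, where a crystal is most expected, the oscillator strength is positive at every wave vector. The boundary between the liquid and the WC therefore cannot be located by a sign change of the SMA roton energy.

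\end{document}
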